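# A short proof of the generator formula for the exponential twist of a Markov measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourdais, Oudjane and Russo showed that the exponential twist of an arbitrary càdlàg Markov law solves the martingale problem for $a+\Gamma(\cdot,v)/v$ on every algebra of test functions, where $v$ is the value function. The difficult step is to show that a certain martingale bracket has a density depending only on time and position. We give a direct proof. Rescaling the test martingale by a function of the current state makes it square integrable. The density is then a limit of conditional difference quotients, to which the Markov property applies at once.

## 1. The theorem

Let $X$ be the canonical process on $D([0,T],\mathbb R^d)$, and let $P$ be a probability measure with expectation $E$ and initial law $\mu$. Let $(\mathcal F_t)$ be the right-continuous canonical filtration and put $\mathcal G_t=\sigma(X_r:t\le r\le T)$. Both are completed by the $P$-null sets. The only assumption on $P$ is the Markov property
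$$
E[Y\mid\mathcal F_t]=E[Y\mid X_t] \tag{1}
$$
for every $t$ and every bounded, hence every integrable, $\mathcal G_t$-measurable $Y$.

For a real Borel function $\chi$ on $[0,T]\times\mathbb R^d$ write
$$
\chi_t=\chi(t,X_t),\qquad I(\chi)_t=\int_0^t\chi_r\,dr .
$$
The notation $I(\chi)$ includes the requirement $\int_0^T|\chi_r|\,dr<\infty$ a.s. "A.e." refers to $dt\otimes P$.

**Domains.** Let $R$ be a probability equivalent to $P$, and let $\mathcal H^2_{loc}(R)$ be the space of càdlàg locally square-integrable $R$-martingales. As in [BOR], a Borel function $\phi$ belongs to $\mathcal D(R)$ if
$$
\phi_t=\phi_0+I(\chi)_t+M_t\quad\text{a.e.} \tag{2}
$$
for some Borel $\chi$ and some $M\in\mathcal H^2_{loc}(R)$. The function $a^R\phi:=\chi$ is unique a.e. We say that $R$ solves the martingale problem $(\mathcal D,\mathcal L,\nu)$ if its initial law is $\nu$, $\mathcal D\subset\mathcal D(R)$, and $a^R=\mathcal L$ on $\mathcal D$.

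Write $a=a^P$. When $\phi,\psi,\phi\psi\in\mathcal D(P)$, put
$$
\Gamma(\phi,\psi)=a(\phi\psi)-\phi\,a\psi-\psi\,a\phi .
$$

**The twist.** Let $f(t,x)$ and $g(x)$ be real Borel functions, bounded below, such that $U=I(f)$ is defined. Set
$$
\xi_t=\exp\Big(-\int_t^Tf_r\,dr-g(X_T)\Big),\qquad
dQ=\frac{\xi_0}{E\xi_0}\,dP,\qquad
v(t,X_t)=E[\xi_t\mid X_t]. \tag{3}
$$
Lemma 2 below gives a Borel $v$ for which the last identity holds a.s. for every $t$. Since $\xi$ is bounded and a.s. positive, $Q$ is equivalent to $P$, and we may take $v$ bounded and strictly positive.

**Theorem 1.**

**(a)** *$Q$ is Markov, with initial law $\nu(dx)=v(0,x)\mu(dx)/\int v(0,y)\mu(dy)$. Moreover $v\in\mathcal D(P)$ and $av=fv$.*

**(b)** *Let $\phi\in\mathcal D(P)$. Then $v\phi\in\mathcal D(P)$ if and only if $\phi\in\mathcal D(Q)$, and in that case*
$$
a^Q\phi=a\phi+\frac{\Gamma(\phi,v)}{v}. \tag{4}
$$

**(c)** *If $\phi,\phi^2\in\mathcal D(P)$, then $v\phi\in\mathcal D(P)$.*

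*Consequently $Q$ solves the martingale problem $(\mathcal D,\ a+\Gamma(\cdot,v)/v,\ \nu)$ for every linear space $\mathcal D\subset\mathcal D(P)$ with the "Ideal Property" $v\mathcal D\subset\mathcal D(P)$, and every algebra $\mathcal D\subset\mathcal D(P)$ has this property.*

The last sentence is the main result of [BOR]: Theorem 3.21 together with Theorem 5.1, in the numbering of the August 2026 version. We add no hypothesis. In particular, we assume no transition kernel, strong Markov property, well-posedness or moment bound.

## 2. Previous work and what is new

Formula (4) is classical for Doob transforms. Kunita [K] studied generators under absolutely continuous changes of Markov measure. Palmowski and Rolski [PR] proved the formula for extended generators, under conditions that put the product $v\phi$ in the domain. Léonard [L] treated stationary reference measures under a finite entropy condition. Our proofs of (a) and (b) are the standard ones, by Bayes' formula, integration by parts and Girsanov's theorem.

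The difficulty is (c). It amounts to showing that the bracket of the martingale parts of $\phi$ and $v$ has the form $I(\gamma)$. Statements of this kind go back to Motoo's theorem on additive functionals; see [DM, Ch. XV] for the homogeneous theory. Barrasso and Russo [BR] proved one for square-integrable additive functionals of a measurable family $(P^{s,x})$.

To my knowledge, the only previous proof under (1) alone is in [BOR, §5]. It adapts [BR], through eight auxiliary results and four more in an appendix, in three stages:

1. Increments of $\langle M\rangle$ after time $t$ are shown to be $\mathcal G_t$-measurable. This uses dual predictable projections, a $\pi$-system argument and conditional expectations of non-integrable variables.
2. An absolutely continuous bracket $\langle M\rangle$ is differentiated.
3. Mixed brackets are reached by polarisation, after splitting the space of square-integrable martingales orthogonally into those with absolutely continuous and those with singular bracket.

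**The new contribution is the proof of (c) in §3.4.** It removes stages 1 and 3 and reduces stage 2 to one $L^1$ estimate.

The idea is as follows. Localising by stopping times gives integrability, but it makes increments depend on the past. However, the hypothesis $\phi^2\in\mathcal D(P)$ already says that the martingale part of $\phi$ has bracket $I(c)$ for a *function* $c$. Integrating $1/(1+c)$ against that martingale gives integrability and keeps the increments measurable with respect to the future.

Two ingredients are borrowed. Integrating a positive weight in place of stopping is the general device of $\sigma$-localisation [JS, III.6e]. Recovering an integrable drift from conditional difference quotients is Nelson's stochastic derivative, as used by Föllmer and by Léonard [L, §2].

## 3. Proof of Theorem 1

### 3.1. Preliminaries

We use integration by parts, bounded convergence for stochastic integrals, and the following textbook facts [JS, I.3–I.4, III.3.5, III.3.11]. Brackets are taken under $P$ and start at $0$.

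* **Uniqueness.** A predictable local martingale of finite variation is constant in time.
* **Brackets.** For $M,N\in\mathcal H^2_{loc}(P)$, the process $[M,N]-\langle M,N\rangle$ is a local martingale, and $\langle\int H\,dM,N\rangle=\int H\,d\langle M,N\rangle$ for locally bounded predictable $H$. If $M_0=0$ and $E\langle M\rangle_T<\infty$, then $M$ is a square-integrable martingale. If $M,N$ are square-integrable martingales, then $MN-\langle M,N\rangle$ is a martingale.
* **Kunita–Watanabe.** Almost surely, for all $s<t$,
$$
|\langle M,N\rangle_t-\langle M,N\rangle_s|^2\le(\langle M\rangle_t-\langle M\rangle_s)(\langle N\rangle_t-\langle N\rangle_s).
$$
* **Girsanov.** Let $Q$ be equivalent to $P$, with density process proportional to a bounded martingale $Z\ge0$. Then $\inf_tZ_t>0$ a.s., and $M-\int Z_-^{-1}d\langle M,Z\rangle$ is a $Q$-local martingale for every $M\in\mathcal H^2_{loc}(P)$.

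We also need Doob's construction of measurable versions.

**Lemma 2.** *Let $Y$ be a jointly measurable process with $E|Y_t|<\infty$ for each $t$. There is a Borel function $y$ with $y(t,X_t)=E[Y_t\mid X_t]$ a.s. for each $t$.*

*Proof.* Let $C_n(x)$ be the half-open dyadic cube of side $2^{-n}$ containing $x$. With $0/0=0$, put
$$
y^n(t,x)=E[Y_t\,;\,X_t\in C_n(x)]\,/\,P(X_t\in C_n(x)).
$$
This function is Borel by Fubini's theorem. By martingale convergence, $y^n(t,X_t)\to E[Y_t\mid X_t]$ a.s. Take $y=\lim y^n$ where a finite limit exists, and $y=0$ elsewhere. ∎

**A convention.** Identity (2) does not determine $M_T$. We always choose $M$ without a jump at $T$, replacing it by $M_0+\int\mathbf 1_{[0,T)}\,dM$ if necessary. The right side of (2) is then the unique càdlàg process $\bar\phi$ that has no jump at $T$ and equals $\phi_t$ a.e. In particular, $\bar\phi$ does not depend on $R$. For $R=P$ we write $M=M^\phi$.

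**The product rule.** For $\phi,\psi\in\mathcal D(P)$, integration by parts gives
$$
\bar\phi\,\bar\psi=\bar\phi_0\bar\psi_0+I(\phi\,a\psi+\psi\,a\phi)+\langle M^\phi,M^\psi\rangle+\text{a local martingale}. \tag{5}
$$
If also $\phi\psi\in\mathcal D(P)$, then $\overline{\phi\psi}=\bar\phi\,\bar\psi$, and uniqueness gives
$$
\langle M^\phi,M^\psi\rangle=I(\Gamma(\phi,\psi)). \tag{6}
$$

### 3.2. Proof of (a)

Let $Z$ be the bounded càdlàg martingale $Z_t=E[\xi_0\mid\mathcal F_t]$. We have $\xi_0=e^{-U_t}\xi_t$, and $\xi_t$ is $\mathcal G_t$-measurable. So (1) gives $Z_t=e^{-U_t}v_t$ a.s. for each $t$. The case $t=0$ identifies $\nu$.

For bounded $\mathcal G_t$-measurable $Y$, Bayes' formula and (1) give
$$
E^Q[Y\mid\mathcal F_t]=\frac{E[Y\xi_0\mid\mathcal F_t]}{Z_t}=\frac{E[Y\xi_t\mid X_t]}{v(t,X_t)}.
$$
This is a function of $X_t$, so $Q$ is Markov.

Finally, integration by parts gives $e^UZ=v_0+I(fv)+\int e^U dZ$, and the last term is in $\mathcal H^2_{loc}(P)$. Hence $v\in\mathcal D(P)$ and $av=fv$. ∎

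Note that $M^v=\int\mathbf 1_{[0,T)}e^UdZ$ and that $\bar v=e^UZ$ on $[0,T)$. In particular, $\bar v$ is bounded and $\bar v_0=v_0$.

### 3.3. Proof of (b)

Fix $\phi\in\mathcal D(P)$. Since $M^\phi$ has no jump at $T$,
$$
B:=\langle M^\phi,M^v\rangle=\int e^U\,d\langle M^\phi,Z\rangle. \tag{7}
$$
We show that each of the two conditions in (b) is equivalent to
$$
B=I(\gamma)\quad\text{for some Borel function }\gamma. \tag{$*$}
$$

*The condition $v\phi\in\mathcal D(P)$.* By (6), it implies $(*)$ with $\gamma=\Gamma(\phi,v)$.

Conversely, assume $(*)$. By (5),
$$
\bar v\bar\phi-v_0\phi_0-I(\phi\,av+v\,a\phi+\gamma)
$$
is a local martingale. To see that it is locally square integrable, write
$$
\bar v\bar\phi-v_0\phi_0=\bar vM^\phi+\bar v\,I(a\phi)+(\bar v-v_0)\phi_0 .
$$
Here $\bar v$ is bounded, and every process $I(\chi)$ is locally bounded. The last term is also locally bounded, since it vanishes at time $0$ and is bounded on each event $\{|\phi_0|\le n\}\in\mathcal F_0$. Thus $v\phi\in\mathcal D(P)$.

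*The condition $\phi\in\mathcal D(Q)$.* Put
$$
C=\int Z_-^{-1}\,d\langle M^\phi,Z\rangle=\int\bar v_-^{-1}\,dB .
$$
By Girsanov's theorem, the last term of
$$
\bar\phi=\phi_0+I(a\phi)+C+(M^\phi-C)
$$
is a $Q$-local martingale.

If $(*)$ holds, then $C=I(\gamma/v)$. Moreover $M^\phi-C\in\mathcal H^2_{loc}(Q)$, because $dQ/dP$ is bounded and $C$ is continuous. So $\phi\in\mathcal D(Q)$ and $a^Q\phi=a\phi+\gamma/v$, which is (4).

Conversely, if $\phi\in\mathcal D(Q)$, uniqueness under $Q$ gives $C=I(a^Q\phi-a\phi)$. Then $(*)$ holds with $\gamma=v\,(a^Q\phi-a\phi)$. ∎

### 3.4. Proof of (c)

Let $\phi,\phi^2\in\mathcal D(P)$. By §3.3 it suffices to prove $(*)$. By (6), $\langle M^\phi\rangle=I(c)$ with $c=|\Gamma(\phi,\phi)|$. Define
$$
k=\frac1{1+c},\qquad N=\int_0^\cdot k(r,X_{r-})\,dM^\phi_r .
$$
Then $\langle N\rangle=I(k^2c)$ and $k^2c\le1$. So $N$ is a square-integrable martingale.

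**Step 1: $N_t-N_s$ is $\mathcal G_s$-measurable for $s<t$.**

By (2) and Fubini's theorem, $M^\phi_t-M^\phi_s$ is $\mathcal G_s$-measurable when $s,t$ lie in a set of full Lebesgue measure. Limits from the right, and from the left at $T$, extend this to all $s<t$.

Now consider the bounded Borel functions $\ell$ for which $\int_{(s,t]}\ell(r,X_{r-})\,dM^\phi_r$ is $\mathcal G_s$-measurable. They form a vector space closed under bounded pointwise limits. This space contains the bounded continuous functions, because for these the integral is a limit in probability of sums
$$
\sum_i\ell(r_i,X_{r_i})\,(M^\phi_{r_{i+1}}-M^\phi_{r_i})
$$
over partitions of $[s,t]$. By the monotone class theorem it contains $k$.

**Step 2: $A=\langle N,Z\rangle$ has an integrable density.**

By the Kunita–Watanabe and Cauchy–Schwarz inequalities, for disjoint intervals $(s_i,t_i]$ of total length $\varepsilon$,
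$$
\sum_i|A_{t_i}-A_{s_i}|\le(\varepsilon\,\langle Z\rangle_T)^{1/2}.
$$
Since $E\langle Z\rangle_T<\infty$, the process $A$ is absolutely continuous with integrable total variation. Its left derivative $\eta$, set to $0$ where it does not exist, is therefore adapted and belongs to $L^1(dt\otimes P)$.

By (7), $dA_t=k(t,X_{t-})e^{-U_t}dB_t$. As $k>0$,
$$
B=\int_0^\cdot \frac{e^{U_t}\eta_t}{k_t}\,dt. \tag{8}
$$

**Step 3: $e^{U_t}\eta_t$ is a function of $(t,X_t)$.**

For $h>0$ put $t_h=(t+h)\wedge T$ and $\eta^h_t=(A_{t_h}-A_t)/h$. Since $NZ-A$ is a martingale,
$$
E[\eta^h_t\mid\mathcal F_t]
=\frac1h\,E[(N_{t_h}-N_t)\,\xi_0\mid\mathcal F_t]
=\frac{e^{-U_t}}h\,E[(N_{t_h}-N_t)\,\xi_t\mid X_t].
$$
The second equality uses $\xi_0=e^{-U_t}\xi_t$, Step 1 and (1). By Lemma 2, the right side equals $e^{-U_t}G^h(t,X_t)$ for a Borel function $G^h$.

Conditional expectation contracts $L^1$, and $\eta$ is adapted. Therefore
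$$
E\int_0^T\big|e^{-U_t}G^h(t,X_t)-\eta_t\big|\,dt\ \le\ E\int_0^T|\eta^h_t-\eta_t|\,dt .
$$
The inner integral on the right tends to $0$ as $h\downarrow0$, by continuity of translations in $L^1(dt)$. It is bounded by the integrable variable $2\int_0^T|\eta_t|\,dt$. So the right side tends to $0$.

Along some sequence $h_n\downarrow0$ we thus have $G^{h_n}(t,X_t)\to e^{U_t}\eta_t$ a.e. Let $G=\lim G^{h_n}$ where a finite limit exists, and $G=0$ elsewhere. Then (8) reads $B=I(G/k)$. This is $(*)$, and Theorem 1 is proved. ∎

**Remark on versions.** In [BOR], $v$ is an a.e. equivalence class. If $\tilde v\phi\in\mathcal D(P)$ for another representative $\tilde v$, the derivation of (6) still gives $(*)$, so (4) does not depend on the representative. One may also require (2) to hold a.s. for every $t$. The same proof then applies, with the convention at $T$ omitted.

## 4. Two complements

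Neither complement is needed for Theorem 1.

### 4.1. The hypothesis in (c) cannot be dropped

Let $X_t=\epsilon\,\mathbf 1_{\{t\ge T/2\}}$, where $\epsilon$ is a fair random sign. This process is Markov and a bounded martingale, so $\phi(t,x)=x$ belongs to $\mathcal D(P)$.

Take $f=0$ and $g=\mathbf 1_{(-\infty,0)}$. Then $E^Q\epsilon>0$. Under $Q$, the predictable finite-variation part of $X$ is the discontinuous process $(E^Q\epsilon)\mathbf 1_{\{t\ge T/2\}}$. Hence $\phi\notin\mathcal D(Q)$, and $v\phi\notin\mathcal D(P)$ by (b). In particular, $\mathcal D(P)$ need not be contained in $\mathcal D(Q)$.

### 4.2. The correction as a generalized gradient

Write $\delta_q\phi(t,x)=\phi(t,x+q)-\phi(t,x)$.

**Corollary 3.** *Let $\mathcal D\subset\mathcal D(P)$ be an algebra of functions that are $C^1$ in $x$. Suppose that, for a Borel $d\times d$ matrix field $\sigma$ and a Lévy kernel $L$,*
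$$
\Gamma(\phi,\phi)=|\sigma^\top\nabla_x\phi|^2+\int(\delta_q\phi)^2\,L(\cdot,dq),\qquad\phi\in\mathcal D. \tag{9}
$$
*Then there are Borel functions $\alpha(t,x)\in\mathbb R^d$ and $\beta(t,x,q)\in\mathbb R$ such that, for every $\phi\in\mathcal D$,*
$$
a^Q\phi=a\phi+\frac{\sigma\alpha}{v}\cdot\nabla_x\phi+\frac1v\int\delta_q\phi\;\beta(\cdot,q)\,L(\cdot,dq)\quad\text{a.e.}
$$

*Proof.* Apply (5) with $\phi=\psi=v$, localise and take expectations. Since $\bar v$ is bounded and $fv^2$ is bounded below, this gives $E\langle M^v\rangle_T<\infty$.

Put
$$
m(dt,dx)=dt\,P(X_t\in dx),\qquad \mathcal K=L^2(m;\mathbb R^d)\oplus L^2(m\otimes L),\qquad J\phi=(\sigma^\top\nabla_x\phi,\ \delta_q\phi).
$$
Consider finite sums $F=\sum_i k^iJ\phi^i$, where $\phi^i\in\mathcal D$ and the Borel functions $k^i$ and $(k^i)^2\Gamma(\phi^i,\phi^i)$ are bounded. For such a sum set $N=\sum_i\int k^i(r,X_{r-})\,dM^{\phi^i}_r$. By (6), Theorem 1(c) and the polarised form of (9),
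$$
E\langle N\rangle_T=\|F\|_{\mathcal K}^2,\qquad
E\langle N,M^v\rangle_T=\int\sum_ik^i\,\Gamma(\phi^i,v)\,dm .
$$
By Kunita–Watanabe, the last integral converges absolutely and has modulus at most $\|F\|_{\mathcal K}(E\langle M^v\rangle_T)^{1/2}$. It is therefore a well-defined bounded linear functional of $F$. The Riesz theorem represents it by some $(\alpha,\beta)\in\mathcal K$.

Taking $F=\mathbf 1_S\,(1+|\Gamma(\phi,\phi)|)^{-1}J\phi$ for all Borel sets $S$ gives
$$
\Gamma(\phi,v)=\alpha\cdot\sigma^\top\nabla_x\phi+\int\delta_q\phi\;\beta(\cdot,q)\,L(\cdot,dq)\qquad m\text{-a.e.}
$$
Now use (4). ∎

For a jump-diffusion generator on $C_b^{1,2}$, condition (9) follows by expanding $a(\phi^2)$. When $L=0$, the twist therefore changes the drift $b$ into $b+\sigma\alpha/v$. This is the Markovian drift correction of [BOR, §6.2], with $\sigma\alpha$ standing in for $\sigma\sigma^\top\nabla_xv$. The further identifications of these coefficients in [BOR, §4] are separate results under additional hypotheses, and we do not reprove them.
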